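\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THMA}{Theorem \ref{thm:circle}}
\newtheorem*{THMB}{Theorem \ref{thm:classes}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lca}{\operatorname{lca}}

\begin{document}
\title{Clique-coloring circle graphs and graphs without a fixed vertex-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The clique chromatic number of a graph is the least number of colors in a vertex coloring under which no maximal clique with at least two vertices is monochromatic.
We prove that circle graphs have unbounded clique chromatic number. More precisely, its maximum over circle graphs with clique number at most $q$ is $\Theta(\log q)$.
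We also prove that $2k$ colors suffice for every graph of rank-width at most $k$, where $k\ge1$.
Consequently, the graphs with no vertex-minor isomorphic to $H$ have bounded clique chromatic number if and only if $H$ is a circle graph.
\end{abstract}

\section{Introduction}
We consider only finite simple graphs.
We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number.
Throughout, a \emph{maximal clique} is a clique that has at least two vertices and is contained in no larger clique.
A \emph{clique-coloring} of $G$ is a coloring of its vertices with no monochromatic maximal clique, and the \emph{clique chromatic number} $\chi_c(G)$ is the least number of colors in a clique-coloring.
Thus $\chi_c(G)\le\chi(G)$, with equality when $G$ is triangle-free.

Every color class of a clique-coloring of a graph with an edge has smaller clique number than the graph itself.
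So if $\chi_c\le c$ on a class closed under taking induced subgraphs, then $\chi\le c^{\omega-1}$ on that class.
In particular the class is \emph{$\chi$-bounded}, meaning that $\chi$ is bounded by a function of $\omega$.
The following classes are known to have bounded clique chromatic number.
\begin{itemize}
\item Comparability graphs need at most $2$ colors~\cite{DSSW}, and their complements need at most $3$, by a theorem of Duffus, Kierstead, and Trotter~\cite{DKT}.
\item Planar graphs need at most $3$ colors, by a theorem of Mohar and \v{S}krekovski~\cite{MS}.
\item Claw-free perfect graphs need at most $2$ colors, by a theorem of Bacs\'o, Gravier, Gy\'arf\'as, Preissmann, and Seb\H{o}~\cite{BGGPS}.
\item For $t\ge4$, graphs with no induced path on $t$ vertices need at most $t-2$ colors, by a theorem of Gravier, Ho\`ang, and Maffray~\cite{GHM}.
\end{itemize}
Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} asked whether perfect graphs belong on this list.
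Charbit, Penev, Thomass\'e, and Trotignon~\cite{CPTT} showed that they do not.
Hence having bounded clique chromatic number is strictly stronger than being $\chi$-bounded.

Vertex-minors, defined in Section~\ref{sec:prelim}, supply many $\chi$-bounded classes.
Gy\'arf\'as~\cite{Gyarfas} proved that circle graphs are $\chi$-bounded, Dvo\v{r}\'ak and Kr\'al'~\cite{DK} did so for graphs of bounded rank-width, and Choi, Kwon, and Oum~\cite{CKO} did so for graphs excluding a fan as a vertex-minor.
Davies~\cite{Davies} then proved Geelen's conjecture that excluding any fixed vertex-minor gives a $\chi$-bounded class.
We determine when the stronger property holds.

\begin{question}\label{q:main}
For which graphs $H$ do the graphs with no vertex-minor isomorphic to $H$ have bounded clique chromatic number?
\end{question}

The critical case is the class of circle graphs.
Davies~\cite{DaviesCircle} showed that the largest chromatic number of a circle graph with clique number at most $q$ is $\Theta(q\log q)$.
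Our first theorem finds the order of the largest clique chromatic number.

\begin{THMA}
For $q\ge2$, let $f(q)$ be the maximum of $\chi_c(G)$ over all circle graphs $G$ with $\omega(G)\le q$. Then
\[\lceil\log_2q\rceil\le f(q)\le(2+o(1))\log_2q.\]
\end{THMA}

The lower bound uses only maximal cliques of size two.
So the edges of a circle graph that lie in no triangle can form a graph of arbitrarily large chromatic number, even though triangle-free circle graphs have bounded chromatic number.

Our second theorem shows that circle graphs are the only obstruction.

\begin{THMB}
For each positive integer $k$, every graph $G$ of rank-width at most $k$ satisfies $\chi_c(G)\le2k$.
Moreover, a class closed under taking vertex-minors has bounded clique chromatic number if and only if it has bounded rank-width.
\end{THMB}

It follows that the answer to Question~\ref{q:main} is exactly the circle graphs (Corollary~\ref{cor:H}).
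The closest earlier result is that of Dvo\v{r}\'ak and Kr\'al'~\cite{DK}, who partition a graph of rank-width $k$ into $2^{O(k)}$ parts of smaller clique number.
Our proof of the bound $2k$ refines their method, and the linear dependence on $k$ is optimal.

Theorem~\ref{thm:classes} also has an algorithmic consequence.
Jaffke, Lima, and Philip~\cite{JLP} showed that $\chi_c$ can be computed in polynomial time on graphs of bounded clique-width, with an exponent depending on the clique-width.
Their work leaves open whether the problem is fixed-parameter tractable, and Corollary~\ref{cor:fpt} shows that it is.

Section~\ref{sec:prelim} collects the definitions and the known results that we need.
Section~\ref{sec:circle} proves Theorem~\ref{thm:circle}.
In Subsections~\ref{sec:ordered} and \ref{sec:tree} we build circle graphs from ordered graphs to obtain the lower bound, and in Subsection~\ref{sec:level} we color one level of a circle graph for the upper bound.
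Section~\ref{sec:rankwidth} proves Theorem~\ref{thm:classes}.
Section~\ref{sec:discuss} discusses pivot-minors and the questions that remain.

\section{Preliminaries}\label{sec:prelim}
For a graph $G$ and $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced on $S$.
All classes of graphs are closed under isomorphism.
In a rooted tree, the \emph{depth} of a node is its distance from the root, and every node counts as an ancestor and a descendant of itself.

\subsection*{Circle graphs and ordered graphs}
A \emph{circle graph} is the intersection graph of a set of chords of a circle.
Cutting the circle gives the following equivalent description.
The vertices are closed intervals of the real line, with all endpoints distinct, and two intervals are adjacent if they \emph{overlap}, that is, if each contains exactly one endpoint of the other.
Note that $I$ and $J$ overlap as soon as $I$ contains exactly one endpoint of $J$.

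An \emph{ordered graph} is a graph with a linear order on its vertices.
We write its edges as pairs $(a,b)$ with $a<b$.
Two edges $(a,b)$ and $(x,y)$ \emph{cross} if $a<x<b<y$ or $x<a<y<b$.

\begin{theorem}[Capoyleas and Pach~\cite{CP}]\label{thm:cp}
An ordered graph on $n\ge2q+1$ vertices with no $q+1$ pairwise crossing edges has at most $2qn-\binom{2q+1}{2}$ edges.
\end{theorem}

\subsection*{Vertex-minors and rank-width}
To \emph{locally complement} at a vertex $v$ is to exchange edges and non-edges among the neighbors of $v$.
The \emph{vertex-minors} of $G$ are the graphs reachable from $G$ by local complementations and vertex deletions.
Every vertex-minor of a circle graph is a circle graph~\cite{Bouchet}.

The \emph{cut-rank} of $X\subseteq V(G)$ is the rank, over the binary field, of the submatrix of the adjacency matrix with rows $X$ and columns $V(G)\setminus X$.
A graph $G$ with at least two vertices has \emph{rank-width} at most $k$ if there is a tree with leaf set $V(G)$, whose other nodes have degree $3$, such that for every edge of the tree, the set of leaves on one side has cut-rank at most $k$~\cite{OS}.
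Smaller graphs have rank-width $0$.
Deleting vertices does not increase rank-width.

\begin{theorem}[Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}]\label{thm:grid}
For every circle graph $H$, the graphs with no vertex-minor isomorphic to $H$ have bounded rank-width.
\end{theorem}

\subsection*{Levels of a graph}
Let $G$ be a connected graph with a specified vertex $r$.
The \emph{levels} of $G$ from $r$ are the sets $L_0,L_1,\ldots$, where $L_i$ consists of the vertices at distance $i$ from $r$.

\begin{lemma}\label{lem:levels}
Suppose that for every $i$, each component of $G[L_i]$ has an $m$-coloring under which no maximal clique of $G$ inside that component is monochromatic. Then $\chi_c(G)\le2m$.
\end{lemma}
\begin{proof}
Use one palette of $m$ colors on the even levels and another on the odd levels.
A clique either lies in one component of one level, or meets two consecutive levels and receives colors from both palettes.
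\end{proof}

\section{Clique-coloring circle graphs}\label{sec:circle}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:circle}
For $q\ge2$, let $f(q)$ be the maximum of $\chi_c(G)$ over all circle graphs $G$ with $\omega(G)\le q$. Then
\[\lceil\log_2q\rceil\le f(q)\le(2+o(1))\log_2q.\]
\end{theorem}

\subsection{Circle graphs from ordered graphs}\label{sec:ordered}
For an ordered graph $D$, let $C(D)$ be the graph on the vertex set $E(D)$ in which $(a,b)$ and $(x,y)$ are adjacent if
\[a<x\le b<y\qquad\text{or}\qquad x<a\le y<b.\]
In other words, two edges of $D$ are adjacent in $C(D)$ if they cross or if one starts where the other ends.

\begin{lemma}\label{lem:CD}
For every ordered graph $D$, the following hold.
\begin{enumerate}[\normalfont(1)]
\item $C(D)$ is a circle graph.
\item Let $(a,b)$ and $(b,z)$ be edges of $D$. If $D$ has no edge $(x,y)$ with $a<x<b<y<z$, then $\{(a,b),(b,z)\}$ is a maximal clique of $C(D)$.
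\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $V(D)=\{1,\ldots,n\}$. Let $\varepsilon=1/(3n)$, and represent $(a,b)$ by the interval
\[[\,a-\varepsilon b,\ b+\varepsilon(n+1-a)\,].\]
Its left endpoint lies in $[a-\frac13,a)$ and its right endpoint lies in $(b,b+\frac13]$, and all endpoints are distinct.
Edges with the same left end or the same right end give nested intervals.
Edges $(a,b)$ and $(b,z)$ give overlapping intervals.
Edges with four distinct ends give overlapping intervals exactly when they cross.

\medskip
(2) The two edges are adjacent in $C(D)$. Suppose that $(x,y)$ is a common neighbor.
Adjacency to $(b,z)$ gives $y\ge b$, so adjacency to $(a,b)$ gives $a<x\le b<y$.
Since $x\le b$, adjacency to $(b,z)$ now gives $x<b\le y<z$.
Hence $a<x<b<y<z$, contrary to the hypothesis.
\end{proof}

\subsection{Trees of lists}\label{sec:tree}
We now prove the lower bound in the following form.

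\begin{proposition}\label{prop:lower}
For every positive integer $c$, there is a circle graph $G$ with $\omega(G)\le2^c+1$ such that every $c$-coloring of $G$ has a monochromatic maximal clique of size two.
\end{proposition}

We lay out all plays of a coloring game along a tree.
This device appears in Burling's construction~\cite{Burling} and in the game graphs of Krawczyk and Walczak~\cite{KW}.

Let $w$ and $d$ be positive integers.
We define a rooted tree in which every node $y$ carries a list $L(y)$ of nodes.
\begin{itemize}
\item The list of the root is empty.
\item A node $y$ of depth less than $d$ with $L(y)=(a_1,\ldots,a_p)$ has children $y_1,\ldots,y_{\min(p+1,w)}$, where
\[L(y_i)=(a_1,\ldots,a_{i-1},y).\]
\item Nodes of depth $d$ have no children.
\end{itemize}
Order the nodes in depth-first order, so that $y$ is followed by the descendants of $y_1$, then by the descendants of $y_2$, and so on.
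Each $L(y)$ is an increasing list of at most $w$ proper ancestors of $y$.
Let $D_{w,d}$ be the ordered graph on the nodes whose edges are the pairs $(a,y)$ with $a\in L(y)$.

\begin{lemma}\label{lem:lists}
Let $L(y)=(a_1,\ldots,a_p)$ and let $z$ be a descendant of the child $y_i$ of $y$.
Then every entry of $L(z)$ smaller than $y$ belongs to $\{a_1,\ldots,a_{i-1}\}$, and if $y$ occurs in $L(z)$, then it is the $i$-th entry.
\end{lemma}
\begin{proof}
Both statements hold for $z=y_i$.
The list of a child of $z$ is an initial segment of $L(z)$ followed by $z$, and $z>y$.
So both statements pass from $z$ to its children.
\end{proof}

\begin{lemma}\label{lem:cliques}
The graph $G=C(D_{w,d})$ has the following properties.
\begin{enumerate}[\normalfont(1)]
\item If $y$ is the $i$-th entry of $L(z)$, and $a$ is the $j$-th entry of $L(y)$ with $j\ge i$, then $\{(a,y),(y,z)\}$ is a maximal clique of $G$.
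\item $\omega(G)\le w+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $L(y)=(a_1,\ldots,a_p)$, so that $a=a_j$.
The node $z$ is a descendant of some child of $y$, and by Lemma~\ref{lem:lists} this child is $y_i$.
Suppose that $(x,x')$ is an edge with $a<x<y<x'<z$.
Then $x'$ is a descendant of $y_h$ for some $h\le i$.
As $x\in L(x')$ and $x<y$, Lemma~\ref{lem:lists} gives $x\in\{a_1,\ldots,a_{h-1}\}$.
Since $h\le j$, we get $x<a$, a contradiction.
Now (2) of Lemma~\ref{lem:CD} applies.

\medskip
(2) By the definition of adjacency, the members of a clique can be listed as $(x_1,z_1),\ldots,(x_m,z_m)$ with
\[x_1<\cdots<x_m\le z_1<\cdots<z_m.\]
The descendants of $x_m$ are consecutive in the order and include $z_m$, so they include every $z_i$.
For $i<m$, we have $x_i\in L(z_i)$ and $x_i<x_m$.
Hence $x_i\in L(x_m)$, directly if $z_i=x_m$ and by Lemma~\ref{lem:lists} otherwise.
Therefore $m-1\le w$.
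\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $w=2^c$, $d=2^{c(c+1)}$, and $G=C(D_{w,d})$.
By Lemmas~\ref{lem:CD} and \ref{lem:cliques}, $G$ is a circle graph with $\omega(G)\le2^c+1$.
Suppose that $\varphi:V(G)\to\{1,\ldots,c\}$ has no monochromatic maximal clique of size two.

For a node $y$ with $L(y)=(a_1,\ldots,a_p)$ and a positive integer $i$, let
\[F_i(y)=\{\varphi(a_j,y):i\le j\le p\}.\]
The \emph{profile} of $y$ is the sequence $(S_1,\ldots,S_p)$ where $S_i=F_i(a_i)$.
By (1) of Lemma~\ref{lem:cliques},
\begin{equation}\label{eq:avoid}
\varphi(a_i,y)\in F_i(y)\setminus S_i\qquad\text{for all }1\le i\le p.
\end{equation}
Call $y$ \emph{good} if $S_1,\ldots,S_p$ are distinct and $\abs{S_1}\ge\cdots\ge\abs{S_p}$.
The \emph{signature} of a good node is $(n_c,n_{c-1},\ldots,n_0)$, where $n_s$ is the number of sets of size $s$ in its profile.
The root is good, because its profile is empty.

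We claim that every good node $y$ of depth less than $d$ has a good child with a lexicographically larger signature.
By \eqref{eq:avoid}, the sets $S_1,\ldots,S_p$ are proper subsets of $\{1,\ldots,c\}$.
They are distinct, so $p<w$, and all of the children $y_1,\ldots,y_{p+1}$ exist.
Let $i\le p$ be the least index with $\abs{F_i(y)}>\abs{S_i}$, and let $i=p+1$ if there is no such index.
The profile of $y_i$ is
\[(S_1,\ldots,S_{i-1},F_i(y)).\]
For $j<i$, we have $F_i(y)\subseteq F_j(y)$ and $\abs{F_j(y)}\le\abs{S_j}$.
Thus $\abs{F_i(y)}\le\abs{S_j}$.
Moreover, $F_i(y)=S_j$ would force $F_j(y)=S_j$, contrary to \eqref{eq:avoid}.
So $y_i$ is good.
Its profile arises from that of $y$ by adding $F_i(y)$ and removing $S_i,\ldots,S_p$, each of which has fewer elements than $F_i(y)$.
Hence the signature increases, and the claim follows.

Starting from the root, we obtain $d+1$ good nodes with distinct signatures.
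But $0\le n_s\le\binom cs\le2^c-1$ for every $s$, so there are at most $(2^c)^{c+1}=d$ signatures.
This is a contradiction.
\end{proof}

\subsection{Coloring one level}\label{sec:level}
Let $m(q)$ be the least positive integer $m$ with $\binom{m}{\lfloor m/2\rfloor}\ge4q$.
In this subsection, $G$ is a connected circle graph given by intervals, and $L_0,L_1,\ldots$ are its levels from the interval $R$ with the smallest left endpoint.

\begin{proposition}\label{prop:level}
Suppose that $\omega(G)\le q$. Let $i\ge1$ and let $K$ be the vertex set of a component of $G[L_i]$.
Then $K$ has an $m(q)$-coloring under which no maximal clique of $G$ contained in $K$ is monochromatic.
\end{proposition}

We use two known observations, and include their proofs for completeness.
The first is due to Gy\'arf\'as~\cite{Gyarfas}.

\begin{lemma}\label{lem:outside}
Let $i\ge1$, let $K$ be the vertex set of a component of $G[L_i]$, and let $U$ be the union of the intervals in $K$.
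Then every interval in $L_{i-1}$ has an endpoint outside $U$.
\end{lemma}
\begin{proof}
As $G[K]$ is connected, $U$ is an interval.
Suppose that $J\in L_{i-1}$ is contained in $U$.
Since $R\notin K$, the left endpoint of $R$ lies outside $U$.
So on a shortest path from $J$ to $R$, some interval $J'\subseteq U$ is followed by an interval $J''\not\subseteq U$.
Because $J''$ overlaps $J'$, it has exactly one endpoint in $U$.
A member of $K$ containing this endpoint overlaps $J''$.
This is impossible, because $J''$ is at distance at most $i-2$ from $R$.
\end{proof}

The second combines Theorem~\ref{thm:cp} with the standard coloring of the arcs of a digraph by an antichain of sets; see Harner and Entringer~\cite{HE}.

\begin{lemma}\label{lem:arcs}
If an ordered graph $D$ has no $q+1$ pairwise crossing edges, then $E(D)$ has an $m(q)$-coloring in which any two edges of the form $(a,b)$ and $(b,z)$ have different colors.
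\end{lemma}
\begin{proof}
Every subgraph of $D$ on $n\ge1$ vertices has fewer than $2qn$ edges. This is clear for $n\le2q$, and follows from Theorem~\ref{thm:cp} otherwise.
So every such subgraph has a vertex of degree less than $4q$, and $\chi(D)\le4q$.
Let $m=m(q)$.
We can therefore assign to each vertex $a$ a set $S(a)\subseteq\{1,\ldots,m\}$ of size $\lfloor m/2\rfloor$ so that adjacent vertices receive different sets.
Color each edge $(a,b)$ by an element of $S(b)\setminus S(a)$.
The color of $(a,b)$ lies in $S(b)$, and the color of $(b,z)$ does not.
\end{proof}

To apply Lemma~\ref{lem:arcs}, we cut the line at a set of points meeting every interval of $K$.
Following Davies and McCarty~\cite{DM}, we call these points pillars.

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Let $U$ be the union of the intervals in $K$.
A point of $U$ is a \emph{pillar} if it is an endpoint of an interval of $G$ whose other endpoint lies outside $U$.
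No endpoint of a member of $K$ is a pillar.
Each $I\in K$ overlaps an interval of $L_{i-1}$, so by Lemma~\ref{lem:outside}, $I$ contains a pillar.

For a point $x$, let $\sigma(x)$ be the number of pillars smaller than $x$.
For $I=[x,y]\in K$, let $e(I)=(\sigma(x),\sigma(y))$, and note that $\sigma(x)<\sigma(y)$.
Let $D$ be the ordered graph with edge set $\{e(I):I\in K\}$.
If $e(I)$ and $e(J)$ cross, then $I$ and $J$ overlap.
Thus $D$ has no $q+1$ pairwise crossing edges.
Color $E(D)$ by Lemma~\ref{lem:arcs}, and give each $I\in K$ the color of $e(I)$.

Let $Q\subseteq K$ be a maximal clique of $G$.
The intervals in $Q$ pairwise intersect, so their intersection is an interval $[x,y]$, where $x$ is the left endpoint of some $J\in Q$ and $y$ is the right endpoint of some $I\in Q$.
If $[x,y]$ contained a pillar, then the interval of $G$ having that pillar as an endpoint would overlap every member of $Q$, contrary to maximality.
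Hence $\sigma(x)=\sigma(y)$.
This means that $e(J)$ starts where $e(I)$ ends, so $I$ and $J$ have different colors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circle}}
\begin{proof}[Proof of Theorem~\ref{thm:circle}]
The lower bound is trivial for $q=2$.
For $q\ge3$, apply Proposition~\ref{prop:lower} with $c=\lfloor\log_2(q-1)\rfloor$.
We obtain a circle graph $G$ with $\omega(G)\le q$ and $\chi_c(G)\ge c+1=\lceil\log_2q\rceil$.

For the upper bound, it is enough to consider connected circle graphs.
The level $L_0$ has only one vertex, so Proposition~\ref{prop:level} and Lemma~\ref{lem:levels} give $f(q)\le2m(q)$.
Since $\binom m{\lfloor m/2\rfloor}\ge2^m/(m+1)$, we have $m(q)\le(1+o(1))\log_2q$.
\end{proof}

\section{Clique-coloring graphs without a fixed vertex-minor}\label{sec:rankwidth}
We turn to our second theorem.

\begin{theorem}\label{thm:classes}
For each positive integer $k$, every graph $G$ of rank-width at most $k$ satisfies $\chi_c(G)\le2k$.
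Moreover, a class closed under taking vertex-minors has bounded clique chromatic number if and only if it has bounded rank-width.
\end{theorem}

\subsection{Monochromatic components with a common neighbor}
The following proposition is stronger than the first assertion of Theorem~\ref{thm:classes}.

\begin{proposition}\label{prop:dominated}
Let $G$ be a graph of rank-width at most $k$ with no isolated vertices.
Then $G$ has a $2k$-coloring in which every monochromatic connected subgraph lies in the neighborhood of a single vertex.
\end{proposition}

As in~\cite{DK}, we color from the root of a decomposition downwards.
To avoid an exponential number of colors, we group vertices by their first neighbor across a cut instead of by their whole neighborhood across it.

We may assume that $G$ has an edge.
Take a tree witnessing that $G$ has rank-width at most $k$, subdivide one of its edges, and make the new node the root.
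Every node other than a leaf now has two children.
For a node $t$, let $V_t$ be the set of leaves descending from $t$, and let $B_t$ be the set of vertices in $V_t$ with a neighbor outside $V_t$.
Each $V_t$ has cut-rank at most $k$.
We write $\lca(u,v)$ for the deepest common ancestor of $u$ and $v$.

Fix a linear order on $V(G)$.
For $v\in V(G)$, let $p(v)$ be a neighbor $u$ of $v$ minimizing the depth of $\lca(u,v)$, with ties broken by the fixed order.
Let $t(v)$ be the child of $\lca(p(v),v)$ that is an ancestor of $v$.
Thus $v\in V_{t(v)}$ and $p(v)\notin V_{t(v)}$.
Partition $V(G)$ into \emph{parts}, putting two vertices in the same part if they have the same pair $(t(v),p(v))$.
The vertices of a part have a common neighbor.

\begin{lemma}\label{lem:parts}
For every node $t$, the set $B_t$ meets at most $k$ parts.
\end{lemma}
\begin{proof}
Order the vertices $u\notin V_t$ by the depth of $\lca(u,t)$, with ties broken by the fixed order.
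Let $v\in B_t$.
We have $\lca(u,v)=\lca(u,t)$ for all $u\notin V_t$, and this node has smaller depth than $t$.
So $p(v)$ lies outside $V_t$ and is the first neighbor of $v$ in this order.
Furthermore, $t(v)$ is the child of $\lca(p(v),t)$ that is an ancestor of $t$.
Hence $p(v)$ determines the part of $v$.

Suppose that $v_1,\ldots,v_m\in B_t$ lie in distinct parts, numbered so that $p(v_1),\ldots,p(v_m)$ is increasing in this order.
Then $v_i$ is adjacent to $p(v_i)$, and is non-adjacent to $p(v_j)$ for $j<i$.
These rows and columns form a triangular matrix with ones on the diagonal.
As $V_t$ has cut-rank at most $k$, we get $m\le k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dominated}]
List the parts in non-decreasing order of the depth of $t(v)$, where $v$ is any vertex of the part.
We claim that each part has edges to at most $2k-1$ earlier parts.

Let $X$ be a part, and let $t=t(v)$ for $v\in X$.
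Let $s$ be the parent of $t$, and let $t'$ be the other child of $s$.
By the choice of $p(v)$, all neighbors of vertices in $X$ lie in $V_s=V_t\cup V_{t'}$.
Let $x$ be such a neighbor in an earlier part, and choose $t''\in\{t,t'\}$ with $x\in V_{t''}$.
Both $t(x)$ and $t''$ are ancestors of $x$, and the depth of $t(x)$ is at most that of $t''$.
Therefore $V_{t''}\subseteq V_{t(x)}$.
It follows that $p(x)\notin V_{t''}$, and so $x\in B_{t''}$.
By Lemma~\ref{lem:parts}, at most $2k$ parts meet $B_t\cup B_{t'}$, and $X$ is one of them.
This proves the claim.

We can now color the parts greedily with $2k$ colors so that distinct parts joined by an edge have different colors.
Every monochromatic connected subgraph lies in one part, and hence in the neighborhood of a single vertex.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes}}
\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Isolated vertices may be colored arbitrarily.
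In the coloring of the other vertices given by Proposition~\ref{prop:dominated}, every monochromatic clique has a common neighbor, so it is not maximal.
This proves the first assertion.

Let $\cC$ be a class closed under taking vertex-minors.
If $\cC$ has bounded rank-width, then it has bounded clique chromatic number by the first assertion.
Otherwise $\cC$ contains every circle graph by Theorem~\ref{thm:grid}, and its clique chromatic number is unbounded by Theorem~\ref{thm:circle}.
\end{proof}

We can now answer Question~\ref{q:main}.

\begin{corollary}\label{cor:H}
The graphs with no vertex-minor isomorphic to $H$ have bounded clique chromatic number if and only if $H$ is a circle graph.
\end{corollary}
\begin{proof}
If $H$ is a circle graph, then apply Theorems~\ref{thm:grid} and \ref{thm:classes}.
If it is not, then no circle graph has a vertex-minor isomorphic to $H$, and Theorem~\ref{thm:circle} applies.
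\end{proof}

\begin{corollary}\label{cor:fpt}
Computing $\chi_c$ is fixed-parameter tractable when parameterized by rank-width or by clique-width.
\end{corollary}
\begin{proof}
For each $c$, the property $\chi_c(G)\le c$ is expressible in monadic second-order logic with quantifiers over vertices and vertex sets.
By Courcelle, Makowsky, and Rotics~\cite{CMR}, together with the approximation algorithm of Oum and Seymour~\cite{OS}, it can be tested on $n$-vertex graphs of rank-width at most $k$ in time $g(c,k)\,n^{O(1)}$ for some computable function $g$.
By Theorem~\ref{thm:classes}, only the values $c\le2k$ need to be tested, where we may assume $k\ge1$.
The statement for clique-width follows because rank-width is at most clique-width~\cite{OS}.
\end{proof}

\section{Further discussions}\label{sec:discuss}
The bound $2k$ in Theorem~\ref{thm:classes} is optimal up to a constant factor.
Dvo\v{r}\'ak and Kawarabayashi~\cite{DKa} constructed triangle-free graphs of tree-width at most $t$ and chromatic number $\lceil(t+3)/2\rceil$, and such graphs have rank-width at most $t+1$ by a theorem of Oum~\cite{Oum}.

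Theorem~\ref{thm:circle} determines $f(q)$ only up to a factor of $2+o(1)$, and we have not closed this gap.
The factor $2$ comes entirely from the two palettes in Lemma~\ref{lem:levels}.
We also do not know the rate of growth in terms of the number of vertices.
A node of depth $h$ in our tree has a list of length at most $h$ and at most $h+1$ children.
So $D_{w,d}$ has at most $\sum_{h=1}^dh\cdot h!<(d+1)!$ edges.
With $d=2^{c(c+1)}$, this gives circle graphs on $n$ vertices with clique chromatic number $\Omega(\sqrt{\log\log n})$, while Theorem~\ref{thm:circle} gives the upper bound $O(\log n)$.

Circle graphs may be the worst case among all classes excluding a vertex-minor.

\begin{question}
For every graph $H$, do the graphs $G$ with no vertex-minor isomorphic to $H$ satisfy $\chi_c(G)=O(\log\omega(G))$?
\end{question}

Finally, consider \emph{pivot-minors}, which are obtained by deleting vertices and by locally complementing at $u$, $v$, $u$ in turn for edges $uv$.
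For these the analogue of Theorem~\ref{thm:classes} is false.
Choi, Kwon, and Oum~\cite[proof of Theorem 4.1]{CKO} showed that for each $k\ge3$ there is $t\ge4$ such that, in a connected graph with no pivot-minor isomorphic to the cycle of length $k$, no level contains an induced path on $t$ vertices.
By the theorem of Gravier, Ho\`ang, and Maffray~\cite{GHM} and Lemma~\ref{lem:levels}, such graphs have clique chromatic number at most $2(t-2)$.
For odd $k$ they include all bipartite graphs, so their rank-width is unbounded.
On the other hand, line graphs have unbounded clique chromatic number~\cite{BGGPS}.
This suggests the following question.

\begin{question}
Let $\cC$ be a class closed under taking pivot-minors that omits some circle graph and some line graph. Must $\cC$ have bounded clique chromatic number?
\end{question}

\begin{thebibliography}{99}
\bibitem{BGGPS} G.~Bacs\'o, S.~Gravier, A.~Gy\'arf\'as, M.~Preissmann, and A.~Seb\H{o}. Coloring the maximal cliques of graphs. \emph{SIAM J. Discrete Math.} 17 (2004).
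\bibitem{Bouchet} A.~Bouchet. Circle graph obstructions. \emph{J. Combin. Theory Ser. B} 60 (1994).
\bibitem{Burling} J.~P. Burling. \emph{On coloring problems of families of polytopes}. PhD thesis, University of Colorado, 1965.
\bibitem{CP} V.~Capoyleas and J.~Pach. A Tur\'an-type theorem on chords of a convex polygon. \emph{J. Combin. Theory Ser. B} 56 (1992).
\bibitem{CPTT} P.~Charbit, I.~Penev, S.~Thomass\'e, and N.~Trotignon. Perfect graphs of arbitrarily large clique-chromatic number. \emph{J. Combin. Theory Ser. B} 116 (2016).
\bibitem{CKO} I.~Choi, O.~Kwon, and S.~Oum. Coloring graphs without fan vertex-minors and graphs without cycle pivot-minors. \emph{J. Combin. Theory Ser. B} 123 (2017).
\bibitem{CMR} B.~Courcelle, J.~A. Makowsky, and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33 (2000).
\bibitem{DaviesCircle} J.~Davies. Improved bounds for colouring circle graphs. \emph{Proc. Amer. Math. Soc.} 150 (2022).
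\bibitem{Davies} J.~Davies. Vertex-minor-closed classes are $\chi$-bounded. \emph{Combinatorica} 42 (2022).
\bibitem{DM} J.~Davies and R.~McCarty. Circle graphs are quadratically $\chi$-bounded. \emph{Bull. Lond. Math. Soc.} 53 (2021).
\bibitem{DKT} D.~Duffus, H.~A. Kierstead, and W.~T. Trotter. Fibres and ordered set coloring. \emph{J. Combin. Theory Ser. A} 58 (1991).
\bibitem{DSSW} D.~Duffus, B.~Sands, N.~Sauer, and R.~E. Woodrow. Two-colouring all two-element maximal antichains. \emph{J. Combin. Theory Ser. A} 57 (1991).
\bibitem{DKa} Z.~Dvo\v{r}\'ak and K.~Kawarabayashi. Triangle-free graphs of tree-width $t$ are $\lceil(t+3)/2\rceil$-colorable. \emph{European J. Combin.} 66 (2017).
\bibitem{DK} Z.~Dvo\v{r}\'ak and D.~Kr\'al'. Classes of graphs with small rank decompositions are $\chi$-bounded. \emph{European J. Combin.} 33 (2012).
\bibitem{GKMW} J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan. The grid theorem for vertex-minors. \emph{J. Combin. Theory Ser. B} 158 (2023).
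\bibitem{GHM} S.~Gravier, C.~T. Ho\`ang, and F.~Maffray. Coloring the hypergraph of maximal cliques of a graph with no long path. \emph{Discrete Math.} 272 (2003).
\bibitem{Gyarfas} A.~Gy\'arf\'as. On the chromatic number of multiple interval graphs and overlap graphs. \emph{Discrete Math.} 55 (1985); corrigendum, 62 (1986).
\bibitem{HE} C.~C. Harner and R.~C. Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B} 13 (1972).
\bibitem{JLP} L.~Jaffke, P.~T. Lima, and G.~Philip. Structural parameterizations of clique coloring. \emph{Algorithmica} 84 (2022).
\bibitem{KW} T.~Krawczyk and B.~Walczak. On-line approach to off-line coloring problems on graphs with geometric representations. \emph{Combinatorica} 37 (2017).
\bibitem{MS} B.~Mohar and R.~\v{S}krekovski. The Gr\"otzsch theorem for the hypergraph of maximal cliques. \emph{Electron. J. Combin.} 6 (1999).
\bibitem{Oum} S.~Oum. Rank-width is less than or equal to branch-width. \emph{J. Graph Theory} 57 (2008).
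\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96 (2006).
\end{thebibliography}

\end{document}
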